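# Standard parts of definable sets in NTP₂ ordered fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maříková proved that if $R$ is a sufficiently saturated o-minimal field, then the sets definable in the structure induced on $\mathbb R$ by the standard part map are the finite unions of differences $\operatorname{st}X\setminus\operatorname{st}Y$. We prove this for every $\omega$-saturated NTP₂ expansion of an ordered field, and for the full structure induced by the pair $(R,\mathcal O)$. For arbitrary convex subrings we give necessary and sufficient conditions, including one that assumes no tameness of $R$. The main tool is an elimination theorem for NTP₂ structures expanded by certain convex subgroups. It also shows that these expansions remain NTP₂.

## 1. Introduction

Let $R$ be an expansion of an ordered field, not necessarily real closed. "Definable" means definable in $R$ with parameters, unless another structure is named. Let $V$ be a proper convex subring, with maximal ideal $\mathfrak m$, ordered residue field $k$ and residue map $\operatorname{st}:V\to k$. The main example is the convex hull $\mathcal O$ of $\mathbb Q$; if $R$ is $\omega$-saturated, its residue field is $\mathbb R$.

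For $X\subseteq R^n$ put $\operatorname{st}X=\operatorname{st}(X\cap V^n)$. If $X$ is definable, we call $\operatorname{st}X$ a *standard part set*. Let $k_{\rm ind}$ be the expansion of $k$ by all standard part sets. Call $Z\subseteq k^n$ *$(R,V)$-definable* if $\operatorname{st}^{-1}Z$ is definable in the pair $(R,V)$. Every set definable in $k_{\rm ind}$ is $(R,V)$-definable. A set is *constructible* if it is a finite Boolean combination of closed sets. The map $\pi:k^{n+1}\to k^n$ drops the last coordinate.

We always assume that **$V$ is not definable in $R$**. Otherwise every $(R,V)$-definable subset of $k^n$ is trivially a standard part set. The assumption is automatic if $R$ is o-minimal, or if $R$ is $\omega$-saturated and $V=\mathcal O$.

### Previous results

*O-minimal fields.* Maříková [M1, Theorem 1.1] proved that if $R$ is o-minimal and $(2^{\aleph_0})^+$-saturated, then the sets definable in $\mathbb R_{\rm ind}$ are the finite unions of differences of standard part sets. She also showed that the closed ones are exactly the standard part sets. By [M2, M3, DM], both statements hold for o-minimal $R$ whenever $k_{\rm ind}$ is o-minimal. This includes $\omega$-saturated $R$ with $V=\mathcal O$. In that setting Ealy and Maříková [EM1, EM2] showed that the $(R,V)$-definable subsets of $k^n$ are definable in $k_{\rm ind}$, and proved elimination theorems for $(R,V)$.

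*NIP structures.* For highly saturated NIP $R$, Walsberg [W, Theorem F] identified $\mathbb R_{\rm ind}$ with the open core of the structure induced on $\mathbb R$ by the externally definable sets. Andújar Guerrero [AG] proved that an NTP₂ expansion of $(\mathbb R,<,+)$ by closed sets defines only constructible sets. Together with honest definitions [CS], these results yield Maříková's description for highly saturated NIP $R$. We regard that case as known.

*NTP₂ structures.* To apply [AG] one must already know that $\mathbb R_{\rm ind}$ is NTP₂, and one must then identify its closed definable sets. For NIP these two steps use Shelah's expansion theorem [Sh] and honest definitions. Both tools fail for NTP₂, already in the random graph. The NTP₂ preservation theorem of [MOS, Appendix A] takes quantifier elimination for the expansion as a hypothesis.

### New results

**Theorem 1.** *Let $R$ be an $\omega$-saturated NTP₂ expansion of an ordered field, and let $V=\mathcal O$. For $Z\subseteq\mathbb R^n$ the following are equivalent:*

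1. *$Z$ is $(R,\mathcal O)$-definable;*
2. *$Z$ is definable in $\mathbb R_{\rm ind}$;*
3. *$Z$ is a finite union of sets $\operatorname{st}X\setminus\operatorname{st}Y$ with $X,Y\subseteq R^n$ definable.*

*The closed sets of this kind are exactly the standard part sets. Both $(R,\mathcal O)$ and $\mathbb R_{\rm ind}$ are NTP₂. If $R$ is strong, then $\mathbb R_{\rm ind}$ is o-minimal.*

This covers all NIP ordered fields with any NIP extra structure. It also covers structures with the independence property, such as ordered bounded pseudo real closed fields that are not real closed [Mo], and o-minimal fields with a generic predicate [Ch].

For general $V$, saturation is replaced by the following condition.

> **(L)** For every $n$ and every definable $X\subseteq R^{n+1}$, the closure of $\pi(\operatorname{st}X)$ is a standard part set.

**Theorem 2.** *Let $R$ be NTP₂. The following are equivalent:*

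1. *(L) holds;*
2. *the $(R,V)$-definable subsets of each $k^n$ are exactly the finite unions of differences of standard part sets, and the closed ones are exactly the standard part sets.*

*In that case $(R,V)$ and $k_{\rm ind}$ are NTP₂.*

For o-minimal $R$, condition (L) is equivalent to o-minimality of $k_{\rm ind}$: one direction is [M3, DM], and the other follows from Theorem 2. So Theorem 2 specializes to the known o-minimal description.

The next theorem determines when Maříková's description holds for an arbitrary $R$.

**Theorem 3.** *For any expansion $R$ of an ordered field, the following are equivalent:*

1. *(L) holds, and $\pi(\operatorname{st}X)$ is constructible for every definable $X$;*
2. *the sets definable in $k_{\rm ind}$ are exactly the finite unions of differences of standard part sets, and the closed ones are exactly the standard part sets.*

*In particular, for $\omega$-saturated $R$ and $V=\mathcal O$, the conclusion of [M1, Theorem 1.1] holds if and only if every $\pi(\operatorname{st}X)$ is constructible.*

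Theorems 1 and 2 rest on the following result, which does not require a field.

**Theorem 4.** *Let $M$ be an NTP₂ structure, $\Gamma$ an ordered abelian group definable in $M$, and $\Delta$ a convex subgroup. Suppose that either*

- *(a) $M$ is $\omega$-saturated and $\Delta$ is the convex hull of $\mathbb Ze$ for some $e>0$; or*
- *(b) $M=R$, $\Gamma=(R,+)$, $\Delta=V$, and (L) holds.*

*Then every set definable in $(M,\Delta)$ is a Boolean combination of sets $\{x:\forall t\in\Delta\ \theta(x,t)\}$, where $\theta$ is a formula of $M$ with parameters. Moreover $(M,\Delta)$ is NTP₂, has the same burden as $M$, and is strong if $M$ is.*

For example, an $\omega$-saturated NTP₂ valued field of mixed characteristic $(0,p)$ remains NTP₂ after naming its finest coarsening of residue characteristic $0$: take $e=v(p)$. The difficulty of naming coarsenings in NTP₂ fields is noted in [B, §4.5].

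Section 6 strengthens Theorem 1 for NIP structures, answering a question left open in [W]. Section 7 shows that neither NTP₂ nor (L) can simply be dropped.

**Credit for methods.** Describing a set by a chain of differences goes back to Hausdorff. Obtaining a forbidden combinatorial pattern from a chain that does not terminate is in the spirit of [W, AG]. Transferring patterns through inner approximations follows the use of honest definitions in [CS, MOS]. The main new step is Lemma 3.1, which provides a substitute for topological closure without increasing quantifier complexity over $\Delta$.

## 2. Sets defined from a convex subgroup

In Sections 2 and 3, $M$ is any structure, possibly many-sorted, and "definable" refers to $M$. We fix a definable ordered abelian group $\Gamma$ and a convex subgroup $\Delta$ that is not definable. For $u\in\Gamma^l$ and $c\in\Gamma$, write $|u|=\max_i|u_i|$ and $u+c=(u_1+c,\dots,u_l+c)$.

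An *inp-pattern of depth $\kappa$* consists of formulas $\varphi_\alpha(x,y_\alpha)$ and integers $m_\alpha$, for $\alpha<\kappa$, with the following property. For any finitely many $\alpha$ and any $N$, there are parameters $b_{\alpha,1},\dots,b_{\alpha,N}$ such that:

- each row $\{\varphi_\alpha(x,b_{\alpha,a}):a\le N\}$ is $m_\alpha$-inconsistent;
- each choice of one formula from every row is consistent.

A structure is *NTP₂* if it has no infinite inp-pattern with $(\varphi_\alpha,m_\alpha)$ constant. It is *strong* if it has no infinite inp-pattern. Its *burden* is the supremum of the depths of inp-patterns in a single variable $x$. See [Ch].

A *$K\times N$ array* in a family of sets consists of $K$ rows, each of $N$ pairwise disjoint members of the family, such that every choice of one set from each row has nonempty intersection. If $M$ is NTP₂, then for each definable family there is $K$ such that the family contains no $K\times K$ array.

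**Overspill.** A definable set $E\subseteq\Gamma$ containing all sufficiently large elements of $\Delta$ contains some $T>\Delta$. Otherwise $\Delta=\{t:\exists t'\in E\ |t|\le t'\}$ would be definable.

Consequently, for every decreasing definable family $(P_t)_{t\in\Gamma}$,
$$\bigcap_{t\in\Delta}P_t=\bigcup_{T>\Delta}P_T. \tag{1}$$
Applying (1) also to the projected family shows that coordinate projections commute with such intersections.

A *$\Pi$-set* is a set of the form $\{x:\forall u\in\Delta^l\ \theta(x,u)\}$, where $\theta$ is a formula of $M$ with parameters. Bounding $|u|$ by $t$ shows that the $\Pi$-sets are exactly the sets in (1). They are closed under finite intersections and under universal quantification over $\Delta$. Definable sets and the complement of $\Delta$ are $\Pi$-sets.

A *$\Sigma_2$-set* is a set of the form
$$Z=\bigcup_{s\in\Delta}Z_s,\qquad Z_s=\bigcap_{t\in\Delta}X_{s,t}, \tag{2}$$
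where $(X_{s,t})_{s,t\in\Gamma}$ is a definable family, increasing in $s$ and decreasing in $t$.

Call a set $U$ *approximable* if there is a definable family $(X_b)$ such that every finite subset of $U$ is contained in some $X_b\subseteq U$.

**Lemma 2.1.** *The $\Sigma_2$-sets are closed under finite unions, finite intersections and coordinate projections. They include all Boolean combinations of $\Pi$-sets. Every $\Sigma_2$-set is approximable.*

*Proof.* By monotonicity, unions and intersections are given by the families $X_{s,t}\cup X'_{s,t}$ and $X_{s,t}\cap X'_{s,t}$. Projections commute with both operations in (2).

A $\Pi$-set $\bigcap_{t\in\Delta}P_t$ is given by $X_{s,t}=P_t$. Its complement is given by taking $X_{s,t}$ to be the complement of $P_s$.

Finally, by (1), the set in (2) is the directed union of the sets $X_{s,T}$ with $s\in\Delta$ and $T>\Delta$. ∎

We shall use the following hypothesis.

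> **(H)** There is a positive $e\in\Delta$ with this property. For every $l$ and every $\Sigma_2$-set $U\subseteq\Gamma^l$, there is a definable $Y\subseteq\Gamma^l$ such that every point of $U\cap\Delta^l$ is at distance at most $e$ from a point of $Y$, and every point of $Y\cap\Delta^l$ is at distance at most $e$ from a point of $U$.

**Lemma 2.2.** *If $M$ is $\omega$-saturated and $\Delta$ is the convex hull of $\mathbb Ze$ with $e>0$, then $\Delta$ is not definable and (H) holds.*

*Proof.* If $\Delta$ were definable, saturation would give an element of $\Delta$ above $\mathbb Ze$.

Let $U\subseteq\Gamma^l$ be a $\Sigma_2$-set, approximable by $(X_b)$. The cubes $v+[0,e]^l$, for $v\in(\mathbb Ze)^l$, cover $\Delta^l$. Consider the conditions on $b$ saying that $X_b$ meets exactly the same cubes as $U$. They use finitely many parameters in total.

These conditions are finitely satisfiable. Given finitely many cubes, choose a point of $U$ in each one that meets $U$, and take $X_b\subseteq U$ containing these points. By saturation some $b$ satisfies all the conditions. Put $Y=X_b$. ∎

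## 3. The elimination theorem

Assume (H) throughout this section, and put $c=2e$. A family $(W_u)_{u\in\Gamma^l}$ is *increasing* if it is increasing in each coordinate of $u$.

**Lemma 3.1.** *Let $(W_u)_{u\in\Gamma^l}$ be an increasing definable family, and let $A$ be a $\Sigma_2$-set in the same ambient space. There is a $\Pi$-set $A^*\supseteq A$ such that, for all $u\in\Delta^l$,*
$$W_u\cap A^*\ne\emptyset\quad\Longrightarrow\quad W_{u+c}\cap A\ne\emptyset .$$

*Proof.* By Lemma 2.1, $U=\{u:W_u\cap A\ne\emptyset\}$ is a $\Sigma_2$-set. Take $Y$ as in (H) and put
$$A^*=\{x:\ \forall u\in\Delta^l\ (x\in W_u\to\exists y\in Y\ |y-u|\le e)\}.$$
This is a $\Pi$-set. It contains $A$, because $x\in A\cap W_u$ implies $u\in U$.

Suppose $W_u$ meets $A^*$, where $u\in\Delta^l$. Take $y\in Y$ with $|y-u|\le e$. Then $y\in\Delta^l$, so there is $w\in U$ with $|w-y|\le e$. Thus $W_{u+c}\supseteq W_w$, and $W_w$ meets $A$. ∎

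Now fix a $\Sigma_2$-set $Z$, presented as in (2).

**Lemma 3.2.** *Let $F$ be a $\Pi$-set and $(W_u)_{u\in\Gamma^l}$ an increasing definable family, both in the ambient space of $Z$. We allow $l=0$. There are $\Pi$-sets $G,F'$ with $F\supseteq G\supseteq F'$ such that:*

1. *$F\cap Z\subseteq G$ and $G\setminus Z\subseteq F'$;*
2. *if $u\in\Delta^l$ and $W_u$ meets $F'$, then $W_{u+2c}$ meets $F\cap(Z\setminus Z_s)$ for every $s\in\Delta$.*

*Proof.* Apply Lemma 3.1 to $F\cap Z$ and the increasing family
$$W'_{u,p,q}=W_u\setminus X_{-p,q},$$
and put $G=F\cap(F\cap Z)^*$.

Next let $A=\{(x,s):x\in G,\ s\in\Delta,\ x\notin Z_s\}$. This is a Boolean combination of $\Pi$-sets, hence a $\Sigma_2$-set. Apply Lemma 3.1 to $A$ and the increasing family
$$W''_{u,p}=W_u\times\{s\in\Gamma:s\ge-p\},$$
and put $F'=\{x\in G:\forall s\in\Delta\ (x,s)\in A^*\}$.

Both $G$ and $F'$ are $\Pi$-sets, and $F\cap Z\subseteq G$. If $x\in G\setminus Z$, then $(x,s)\in A\subseteq A^*$ for all $s\in\Delta$, so $x\in F'$. This proves part 1.

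For part 2, let $x\in W_u\cap F'$ and $s\in\Delta$. Then $(x,s+2c)\in A^*\cap W''_{u,-s-2c}$, so $A$ meets $W''_{u+c,-s-c}$. Since the sets $Z_s$ increase with $s$, this gives a point
$$x'\in G\cap W_{u+c}\quad\text{with}\quad x'\notin Z_{s+c}.$$
Choose $t\in\Delta$ with $x'\notin X_{s+c,t}$. Then $x'\in(F\cap Z)^*\cap W'_{u+c,-s-c,t}$. Hence $F\cap Z$ meets
$$W'_{u+2c,-s,t+c}=W_{u+2c}\setminus X_{s,t+c}.$$
Since $Z_s\subseteq X_{s,t+c}$, part 2 follows. ∎

**Proposition 3.3.** *Suppose that the family of sets $X_{s,t}\setminus X_{s',t'}$ contains no $K\times N$ array. Then there are $\Pi$-sets*
$$F_0\supseteq G_0\supseteq F_1\supseteq\dots\supseteq G_{K-1}\supseteq F_K=\emptyset,$$
*with $F_0$ the ambient space, such that*
$$Z=\bigcup_{j<K}(G_j\setminus F_{j+1}). \tag{3}$$

*Proof.* For $v\in\Gamma^4$ put
$$C(v)=X_{v_1,-v_2}\setminus X_{-v_3,v_4}.$$
This family is increasing. So is the family $W^{(r)}$, indexed by $\Gamma^{4r}$, of intersections $C(v^1)\cap\dots\cap C(v^r)$. For $r=0$ the intersection is the ambient space.

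For $j=0,\dots,K-1$, apply Lemma 3.2 to $F_j$ and $W^{(K-1-j)}$ to obtain $G_j$ and $F_{j+1}$. If $F_K=\emptyset$, part 1 of that lemma gives (3). Suppose therefore that $F_K\ne\emptyset$.

By induction on $r=0,\dots,K$, we construct tuples $v_{i,a}\in\Delta^4$, for $1\le i\le r$ and $1\le a\le N$, such that:

- **($\alpha_r$)** for every $\eta\in\{1,\dots,N\}^r$, the set $\bigcap_{i\le r}C(v_{i,\eta(i)})$ meets $F_{K-r}$;
- **($\beta_r$)** for every $i\le r$, the sets $C(v_{i,a}+2(K-r)c)$, for $a\le N$, are pairwise disjoint.

The case $r=0$ says that $F_K\neq\emptyset$. Suppose the tuples are given for some $r<K$, and put $h=2(K-r-1)c$.

Replace each $v_{i,a}$ by $v_{i,a}+2c$. The old rows now satisfy ($\beta_{r+1}$). Using the new tuples, put
$$D_\eta=F_{K-r-1}\cap\bigcap_{i\le r}C(v_{i,\eta(i)}).$$
The set $F_{K-r}$ was obtained from $F_{K-r-1}$ using $W^{(r)}$. So ($\alpha_r$) and part 2 of Lemma 3.2 show that each $D_\eta$ meets $Z\setminus Z_s$ for every $s\in\Delta$.

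To construct the new row, start with $s_1=0$. Given $s_a\in\Delta$, choose
$$x_{\eta,a}\in D_\eta\cap(Z\setminus Z_{s_a})$$
for every $\eta$. There are finitely many $\eta$, so there is $s'_a\ge s_a$ in $\Delta$ with all $x_{\eta,a}\in Z_{s'_a}$. Put $s_{a+1}=s'_a+2h$.

After doing this for $a=1,\dots,N$, choose $t\in\Delta$ so large that $x_{\eta,a}\notin X_{s_a,t}$ for all $\eta$ and $a$. Define
$$v_{r+1,a}=(s'_a,\,-t-2h,\,-s_a,\,t).$$
Then $x_{\eta,a}\in X_{s'_a,t+2h}\setminus X_{s_a,t}=C(v_{r+1,a})$, which proves ($\alpha_{r+1}$). Also
$$C(v_{r+1,a}+h)=X_{s'_a+h,\,t+h}\setminus X_{s_a-h,\,t+h}.$$
These sets are pairwise disjoint, because $s'_a+h\le s_b-h$ whenever $a<b$. This proves ($\beta_{r+1}$).

At $r=K$ we have a $K\times N$ array, a contradiction. ∎

**Theorem 3.4.** *Suppose that $M$ is NTP₂ and (H) holds. Then every set definable in $(M,\Delta)$ is a $\Sigma_2$-set and has a representation as in Proposition 3.3. Moreover $(M,\Delta)$ is NTP₂, has the same burden as $M$, and is strong if $M$ is.*

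*Proof.* By NTP₂, Proposition 3.3 applies to every $\Sigma_2$-set. By Lemma 2.1, the $\Sigma_2$-sets are therefore exactly the Boolean combinations of $\Pi$-sets. This class is closed under Boolean operations and projections, and it contains the sets defined by atomic formulas of $(M,\Delta)$. So it contains every set definable in $(M,\Delta)$.

Now let $(\varphi_\alpha(x,y_\alpha),m_\alpha)_{\alpha<\kappa}$ be an inp-pattern in $(M,\Delta)$. The set defined by $\varphi_\alpha$ is approximable, say by instances of a formula $\theta_\alpha(x,y_\alpha,z_\alpha)$ of $M$.

Take a finite part of the pattern, with parameters $b_{\alpha,a}$, and choose a realization $x_\eta$ of each of its finitely many paths $\eta$. For each row $\alpha$, choose $d_\alpha$ so that $\theta_\alpha(x,y_\alpha,d_\alpha)$ implies $\varphi_\alpha(x,y_\alpha)$ and holds of all the pairs $(x_\eta,b_{\alpha,\eta(\alpha)})$. The formulas $\theta_\alpha(x,b_{\alpha,a},d_\alpha)$ then have $m_\alpha$-inconsistent rows and consistent paths.

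Hence $(\theta_\alpha(x;y_\alpha z_\alpha),m_\alpha)_{\alpha<\kappa}$ is an inp-pattern in $M$, in the same variables $x$. If $\varphi_\alpha$ is constant, we can take $\theta_\alpha$ constant. The remaining assertions follow. ∎

Together with Lemma 2.2, this proves Theorem 4(a).

## 4. Standard parts

We return to $(R,V)$ and use Section 2 with $\Gamma=(R,+)$ and $\Delta=V$. The three lemmas in this section do not assume NTP₂.

For definable $X\subseteq R^n$, overspill gives
$$X+\mathfrak m^n=\{x:\ \forall t\in V^{\ge1}\ \exists y\in X\ |x-y|<1/t\}. \tag{4}$$
Here $\mathfrak m^n$ is the Cartesian power. Thus $X+\mathfrak m^n$ is a $\Pi$-set. Since $\operatorname{st}^{-1}(\operatorname{st}X)=V^n\cap(X+\mathfrak m^n)$, equation (4) also shows that **standard part sets are closed**.

**Lemma 4.1.** *Let $R$ be $\omega$-saturated and $V=\mathcal O$. If $U\subseteq R^n$ is approximable, then $\operatorname{cl}(\operatorname{st}U)$ is a standard part set. In particular, (L) holds.*

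*Proof.* Let $(X_b)$ approximate $U$, and put $C=\operatorname{cl}(\operatorname{st}U)$. For a bounded box $B\subseteq\mathbb R^n$ with rational corners, let $B(R)$ be the corresponding box in $R^n$. Impose these conditions on $b$:

- $X_b$ meets $B(R)$ whenever $B$ is open and meets $C$;
- $X_b$ misses $B(R)$ whenever $B$ is closed and misses $C$.

All of them hold with $U$ in place of $X_b$, so approximability makes them finitely satisfiable. They use finitely many parameters, so some $b$ satisfies them all. The second group gives $\operatorname{st}X_b\subseteq C$, and the first makes $\operatorname{st}X_b$ dense in $C$. Since $\operatorname{st}X_b$ is closed, it equals $C$.

For (L), apply this to the $\Sigma_2$-set $U=\{x:\exists s\in\mathcal O\ (x,s)\in X\}$, whose standard part is $\pi(\operatorname{st}X)$. ∎

**Lemma 4.2.** *Assume (L).*

1. *For every increasing definable family $(E_t)_{t\in R}$ there is $T>V$ such that $\operatorname{st}E_T=\operatorname{cl}\bigcup_{t\in V}\operatorname{st}E_t$.*
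2. *If $P$ is a $\Pi$-set, then $\operatorname{st}P$ is a standard part set.*
3. *If $U$ is a $\Sigma_2$-set, then $\operatorname{st}U=\pi(\operatorname{st}X)$ for some definable $X$. Hence $\operatorname{cl}(\operatorname{st}U)$ is a standard part set.*
4. *(H) holds with $e=1$.*

*Proof.* (1) By (L) there is a definable $Y$ with $\operatorname{st}Y=\operatorname{cl}\bigcup_{t\in V}\operatorname{st}E_t$. For each $t\in V^{\ge1}$, every $z\in E_t$ with $|z|\le t$ is at distance less than $1/t$ from a point of $Y$. By overspill the same holds for some $T>V$. Thus $\operatorname{st}E_T\subseteq\operatorname{st}Y$. The reverse inclusion holds because $\operatorname{st}E_T$ is closed and contains $\operatorname{st}E_t$ for all $t\in V$.

(2) Write $P=\bigcap_{t\in V}P_t$ with $(P_t)$ definable and decreasing. Apply part 1 to the increasing family
$$E_t=\{(x,r):\ |x-y|\ge r\text{ for all }y\in P_t\},$$
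obtaining $T>V$. We claim that $\operatorname{st}P=\operatorname{st}P_T$. One inclusion follows from $P_T\subseteq P$.

Suppose that $x\in P\cap V^n$ and $\operatorname{st}x\notin\operatorname{st}P_T$. By equation (4), there is $r\in V$ with $r>\mathfrak m$ and $(x,r)\in E_T$. By the choice of $T$, there are $t\in V$ and $(x',r')\in E_t$ with $|x'-x|<r/2<r'$. But $x\in P_t$, so $|x'-x|\ge r'$, a contradiction.

(3) Write $U=\bigcup_{s\in V}\bigcap_{t\in V}X_{s,t}$. Then $P=\{(x,s):\forall t\in V\ x\in X_{s,t}\}$ is a $\Pi$-set, and $\operatorname{st}U=\pi(\operatorname{st}P)$. Apply part 2 and then (L).

(4) Given $U$, take a definable $Y$ with $\operatorname{st}Y=\operatorname{cl}(\operatorname{st}U)$. Every point of $U\cap V^l$ is congruent modulo $\mathfrak m$ to a point of $Y$. Every point of $Y\cap V^l$ is at distance less than $1$ from a point of $U$. ∎

Part 1 is a form of Maříková's condition $\Sigma_{\rm d}$ from [M2].

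**Lemma 4.3.** *Let $Z\subseteq k^n$. Suppose that $\operatorname{st}^{-1}Z=\bigcup_{j<K}(G_j\setminus F_{j+1})$, where*
$$R^n=F_0\supseteq G_0\supseteq F_1\supseteq\dots\supseteq G_{K-1}\supseteq F_K=\emptyset.$$
*Then $Z=\bigcup_{j<K}(\operatorname{st}G_j\setminus\operatorname{st}F_{j+1})$.*

*Proof.* Given $a\in k^n$, take the last term of the chain that meets $\operatorname{st}^{-1}(a)$, and choose $x$ in that intersection. The point $x$ lies in no later term. So $x\in\operatorname{st}^{-1}Z$ exactly when this last term is one of the terms $G_j$. This says that $a\in Z$ exactly when $a\in\operatorname{st}G_j\setminus\operatorname{st}F_{j+1}$ for some $j$. ∎

**Proof of Theorems 2 and 4(b).** Suppose that $R$ is NTP₂ and (L) holds. By Lemma 4.2(4), Theorem 3.4 applies. This proves Theorem 4(b). The structure $k_{\rm ind}$ is NTP₂ because it is interpretable in $(R,V)$.

Let $Z\subseteq k^n$ be $(R,V)$-definable. Theorem 3.4 represents $\operatorname{st}^{-1}Z$ by a chain of $\Pi$-sets. Lemmas 4.3 and 4.2(2) then express $Z$ as a finite union of differences of standard part sets. Since $\operatorname{st}^{-1}Z$ is a $\Sigma_2$-set, Lemma 4.2(3) shows that $Z$ is a standard part set if it is closed. Standard part sets are themselves closed and $(R,V)$-definable, so statement 2 of Theorem 2 holds.

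Conversely, statement 2 implies (L), since $\operatorname{cl}\pi(\operatorname{st}X)$ is closed and $(R,V)$-definable. ∎

The proof gives a bound: if $R$ has no inp-pattern of finite depth $K$ in $n$ variables, then $K$ differences suffice for every $(R,V)$-definable subset of $k^n$.

**Proof of Theorem 1.** Lemma 4.1 and Theorem 2 give everything except the last sentence.

If $R$ is strong, then so is $(R,\mathcal O)$ by Theorem 4, and hence so is $\mathbb R_{\rm ind}$. By [AG], a strong expansion of $(\mathbb R,<,+)$ by closed sets is locally o-minimal. This applies to $\mathbb R_{\rm ind}$. A locally o-minimal expansion of the real field is o-minimal, by compactness of $[-1,1]$ and the map $x\mapsto1/x$. ∎

## 5. Proof of Theorem 3

Statement 2 implies statement 1, because standard part sets are closed and both $\pi(\operatorname{st}X)$ and its closure are definable in $k_{\rm ind}$.

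Assume statement 1. Let $\mathcal E$ be the class of sets $Z\subseteq k^n$, for all $n$, such that $\operatorname{st}^{-1}Z$ is a $\Sigma_2$-set. By Lemma 2.1 and equation (4), $\mathcal E$ contains all Boolean combinations of standard part sets. It is closed under finite unions, finite intersections and projections. By Lemma 4.2(3) and our assumption, every member of $\mathcal E$ is constructible, and its closure is a standard part set.

It suffices to show that each $Z\in\mathcal E$ is a finite union of differences of standard part sets. Then $\mathcal E$ is also closed under complements, so it contains every set definable in $k_{\rm ind}$, and statement 2 follows.

Write $Z=\pi(A)$ with $A=\operatorname{st}X$ and $X$ definable. Replace $X$ by
$$\{(x,s):\exists s'\ (|s'|\le s\ \wedge\ (x,s')\in X)\}.$$
This does not change $Z$. The fibres $A_s=\{a:(a,s)\in A\}$, for $s\in k$, are now closed and increasing, with union $Z$.

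Starting with $F_0=k^n$, define
$$H_j=F_j\cap Z,\qquad G_j=\operatorname{cl}H_j,\qquad B_j=\operatorname{cl}\big((G_j\times k)\setminus A\big),$$
$$F_{j+1}=\{a:\{a\}\times k\subseteq B_j\}.$$

*All $F_j$ and $G_j$ are standard part sets.* If $F_j$ is one, then so are $G_j$ and $B_j$, being closures of members of $\mathcal E$. Write $B_j=\operatorname{st}Y$ with $Y$ definable. Then $F_{j+1}$ is the standard part of the $\Pi$-set
$$\{x:\forall s\in V\ (x,s)\in Y+\mathfrak m^{n+1}\},$$
so Lemma 4.2(2) applies.

We have $F_j\supseteq G_j\supseteq F_{j+1}$, together with $F_j\cap Z\subseteq G_j$ and $G_j\setminus Z\subseteq F_{j+1}$. Consequently, if $H_{N+1}=\emptyset$, then
$$Z=\bigcup_{j\le N}(G_j\setminus F_{j+1}).$$
It remains to find such an $N$.

First we show that
$$F_{j+1}\subseteq\operatorname{cl}(H_j\setminus A_s)\quad\text{for every }s\in k. \tag{5}$$
Let $a\in F_{j+1}$ and let $\Omega$ be an open neighbourhood of $a$. Since $(a,s+1)\in B_j$, there are $a'\in\Omega\cap G_j$ and $s'>s$ with $a'\notin A_{s'}$. So the open set $\Omega\setminus A_s$ meets $G_j$, and therefore meets $H_j$. This proves (5).

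Now consider
$$S=\{(a,b)\in k^{2n}:\exists s\in k\ (a\in A_s\ \wedge\ b\notin A_s)\}.$$
This set belongs to $\mathcal E$, so it is a Boolean combination of closed sets $D_1,\dots,D_N$. Let $\nu(p)$ be the number of indices $i$ with $p\in D_i$. We prove by induction that $\nu\ge j$ on $H_j\times H_j$. The case $j=0$ is trivial.

Let $p=(a,b)\in H_{j+1}\times H_{j+1}$, and choose $s$ with $a,b\in A_s$. By (5), there are $a',b'\in H_j\setminus A_s$ arbitrarily close to $a,b$ respectively. Then $(a,b')\in S$, while $(a',b)\notin S$ because the fibres increase. So arbitrarily close to $p$ there is $q\in H_j\times H_j$ such that exactly one of $p,q$ lies in $S$.

If $q$ is close enough to $p$, it belongs only to sets $D_i$ that contain $p$. It cannot belong to all of those, since $S$ separates $p$ from $q$. Hence $\nu(p)>\nu(q)\ge j$, completing the induction.

Since $\nu\le N$, we get $H_{N+1}=\emptyset$, as required. The last sentence of Theorem 3 follows from Lemma 4.1 and the fact that standard part sets are closed. ∎

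## 6. Externally definable sets in the NIP case

A subset of $R^n$ is *externally definable* if it is the trace on $R^n$ of a set definable in an elementary extension. Convex subsets of $R$ are externally definable. For NIP $R$ we use two published facts:

- externally definable sets are closed under projections [Sh];
- every externally definable set is approximable, which is the finite form of honest definitions [CS, §1].

**Theorem 5.** *Let $R$ be $\omega$-saturated and NIP, and let $V=\mathcal O$. If $Z\subseteq\mathbb R^n$ and $\operatorname{st}^{-1}Z$ is externally definable, then $Z$ is a finite union of differences of standard part sets.*

*Proof.* Put $C_0=\mathbb R^n$ and
$$C_{j+1}=\operatorname{cl}(C_j\cap Z)\cap\operatorname{cl}(C_j\setminus Z).$$
By the first fact, the closed sets $C_j$ and $\operatorname{cl}(C_j\cap Z)$ have externally definable preimages. By the second fact and Lemma 4.1, they are standard part sets. Since
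$$Z\cap(C_j\setminus C_{j+1})=\operatorname{cl}(C_j\cap Z)\setminus C_{j+1},$$
it suffices to show that some $C_N$ is empty.

Let $(X_b)$ approximate $\operatorname{st}^{-1}Z$, and consider the definable family
$$Y_{b,\varepsilon}=\{x:\exists y\in X_b\ |x-y|<2\varepsilon\}.$$
Suppose that $C_N\neq\emptyset$. For $r=0,\dots,N$ we construct members $Y_1,\dots,Y_r$ of this family and open sets $\Omega_\sigma\subseteq\mathbb R^n$, for $\sigma\in\{0,1\}^r$, with two properties:

- each $\Omega_\sigma$ meets $C_{N-r}$;
- for $x\in\operatorname{st}^{-1}\Omega_\sigma$ and $i\le r$, we have $x\in Y_i$ if and only if $\sigma(i)=1$.

Start with $\Omega_\emptyset=\mathbb R^n$. At stage $r<N$, the set $\Omega_\sigma\cap C_{N-r-1}$ contains points $a_{\sigma1}\in Z$ and $a_{\sigma0}\notin Z$. Choose $X_b\subseteq\operatorname{st}^{-1}Z$ containing a lift of every $a_{\sigma1}$.

The set $\operatorname{st}X_b$ is closed and contains no $a_{\sigma0}$. Choose a rational $\varepsilon>0$ so that every $a_{\sigma0}$ is at distance more than $3\varepsilon$ from it. Put $Y_{r+1}=Y_{b,\varepsilon}$. For $i=0,1$, let $\Omega_{\sigma i}$ be the intersection of $\Omega_\sigma$ with the open $\varepsilon$-ball around $a_{\sigma i}$. Both properties are preserved.

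At $r=N$, all $2^N$ Boolean atoms generated by $Y_1,\dots,Y_N$ are nonempty. By NIP this is impossible for large $N$. ∎

Thus the words "the open core of" can be removed from [W, Theorem F(3)], which was left open in [W, §13].

Walsberg works with highly saturated elementary extensions of NIP expansions of dense subgroups of $(\mathbb R,+)$. The proof above covers that setting too. There standard part sets are closed by saturation, and in Lemma 4.1 and Theorem 5 one replaces $\mathbb Q$ by a countable dense subgroup of the given group. Neither proof otherwise uses multiplication.

## 7. The role of the hypotheses

**NTP₂ cannot be dropped.** Let $R$ be an $\omega$-saturated elementary extension of $(\mathbb R,+,\cdot,\mathbb Z)$, with integer predicate $\mathbb Z^*$, and let $V=\mathcal O$. Condition (L) holds by Lemma 4.1. For
$$X=\{(x,s):s\ge1,\ s\in\mathbb Z^*,\ sx\in\mathbb Z^*\}$$
we have $\pi(\operatorname{st}X)=\mathbb Q$, which is not constructible.

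**(L) cannot be dropped, even for o-minimal $R$.** The following example appears in [EM2, §2]. Let $R$ be an $\omega$-saturated elementary extension of the real exponential field. Take $a>\mathbb N$ and $V=\bigcup_n[-a^n,a^n]$. The projection of the standard part of the graph of $\exp$ is
$$\{\operatorname{st}x:x\in V,\ x\le n\log a\text{ for some }n\in\mathbb N\}.$$
This set is bounded above in $k$ and has no supremum. Standard part subsets of $k$ are finite unions of points and intervals, so it is not a Boolean combination of them.

For such rings a modified description still holds.

**Theorem 6.** *Let $R$ be $\omega$-saturated and NTP₂, let $a\ge2$, and let $V=\bigcup_n[-a^n,a^n]$. Then $(R,V)$ is NTP₂. Every $(R,V)$-definable subset of $k^n$ is a finite union of differences of fibres $\{x:(x,0)\in\operatorname{st}Y\}$, with $Y\subseteq R^{n+1}$ definable. In particular, it is definable in $k_{\rm ind}$.*

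*Proof.* Take $\Gamma=(R^{>0},\cdot)$ and let $\Delta$ be the convex hull of $a^{\mathbb Z}$. The structures $(R,\Delta)$ and $(R,V)$ have the same definable sets. Lemma 2.2 and Theorem 3.4 apply.

By Lemma 4.3, it remains to show that $\operatorname{st}P$ is a fibre of the stated form whenever $P=\bigcap_{t\in\Delta}P_t$ with $(P_t)$ definable and decreasing. Put
$$Y=\{(x,1/t):t>0,\ x\in P_t\}.$$
For $t>0$, we have $1/t\in\mathfrak m$ exactly when $t>\Delta$. So equation (1) gives $\operatorname{st}P=\{x:(x,0)\in\operatorname{st}Y\}$. ∎
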